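# Endpoint Fourier restriction on Salem sets of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge1$ and $0<\alpha<d$ we construct a compact set $E\subset\mathbb R^d$ with $0<\mathcal H^\alpha(E)<\infty$ and a measure $\mu\approx\mathcal H^\alpha|_E$ such that $\|\widehat{f\mu}\|_{2d/\alpha}\lesssim\|f\|_{L^2(\mu)}$ and $|\hat\mu(\xi)|\lesssim|\xi|^{-\alpha/2}$. This settles the endpoint problem left open by Łaba and Wang. We prove the corresponding endpoint theorem for subsets of any hypersurface with nonzero Gaussian curvature and for subsets of the moment curve. The main tool is an operator version of Dobronravov's idea of refining different parts of a measure at different scales.

## 1. Introduction

Let $\mu$ be a probability measure on a compact set of Hausdorff dimension $\alpha\in(0,d)$ in $\mathbb R^d$. The extension estimate
$$\|\widehat{f\mu}\|_{L^p(\mathbb R^d)}\le C\|f\|_{L^2(\mu)}\tag{1}$$
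can hold only if $p\ge2d/\alpha$. The question of whether suitable Salem measures attain this range goes back to Mockenhaupt [Mo] and Łaba [Ła]. The best previous results are as follows.

* Chen and Seeger [CS], extending [Ch] and building on Körner [Kö], attained $p=2d/\alpha$ **when $d/\alpha$ is an integer**. Their measures satisfy $\mu(B(x,r))\lesssim r^\alpha$ and $|\hat\mu(\xi)|\lesssim|\xi|^{-\alpha/2}$. The method uses convolution powers and needs $p$ to be even. See [SS] for related results with $p=4$.
* Łaba and Wang [ŁW] treated every $\alpha$, but only for **$p>2d/\alpha$**. The endpoint is recorded as an open problem in [Ry, §1].
* Ryou [Ry] constructed $\alpha$-dimensional Salem subsets of the parabola satisfying (1) for **$p>6/\alpha$**. This is again optimal except for the endpoint.

Demeter, Jung and Ryou [DJR] proved discrete, single-scale analogues on curved manifolds. Further restriction criteria appear in [CFO, Li]. To my knowledge, none of these works settles the endpoint problem.

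We consider three kinds of manifold $M\subset\mathbb R^d$, each with three parameters.

| Case | $M$ | $n=\dim M$ | $D$ | $m$ |
|---|---|---|---|---|
| (F) | $\mathbb R^d$, $d\ge1$ | $d$ | $d$ | $2$ |
| (H) | a smooth hypersurface with nonzero Gaussian curvature, $d\ge2$ | $d-1$ | $d+1$ | $2$ |
| (C) | the curve $(x,x^2,\dots,x^d)$, $d\ge3$ | $1$ | $d(d+1)/2$ | $d$ |

**Theorem 1.** *In each case, for every $0<\alpha<n$, there are a compact set $E\subset M$, a probability measure $\mu$ with support $E$, and a constant $C$ such that:*

*(a) $\|\widehat{f\mu}\|_{L^{2D/\alpha}(\mathbb R^d)}\le C\|f\|_{L^2(\mu)}$ for all $f\in L^2(\mu)$;*

*(b) $|\hat\mu(\xi)|\le C(1+|\xi|)^{-\alpha/m}$ for all $\xi$;*

*(c) $\mu(B(x,r))\le Cr^\alpha$ for all $x,r$, and $C^{-1}\mathcal H^\alpha|_E\le\mu\le C\,\mathcal H^\alpha|_E$.*

*The exponents in (a) and (b) are the best possible for measures on compact $\alpha$-dimensional subsets of $M$.*

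Case (F) solves the endpoint problem and extends the Chen–Seeger theorem, with its exact Fourier decay, to all $\alpha$. That $E$ can have finite Hausdorff measure appears to be new even when $d/\alpha$ is an integer. Ahlfors–David regularity is impossible in case (F), see [CS].

Case (H) gives the endpoint in Ryou's theorem. It also covers spheres and elliptic and hyperbolic paraboloids in all dimensions. For $d\ge3$, I know of no earlier version of (H) or (C) for general $\alpha$, even away from the endpoint.

**Corollary 2.** *In case (F), for $1\le q,P\le\infty$, the map $f\mapsto\widehat{f\mu}$ is bounded from $L^q(\mu)$ to $L^P(\mathbb R^d)$ if and only if $P\ge\max(2,q')\,d/\alpha$.*

### The idea

Dobronravov [D1] (see also [D2]) constructed a measure with $\hat\mu\in L^p$ on a set of zero $\mathcal H^{2d/p}$ measure. He refines different pieces of the measure at widely separated scales, so that the $p$-th powers of their contributions add. A piece of mass $w_j$ costs roughly $w_j^{p/2}$. Since $p>2$, the sum $\sum w_j^{p/2}$ can be small while $\sum w_j=1$.

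For (1) this does not suffice as it stands. Each refined piece has operator norm of order one, however small its mass. We show that the piece at scale $r$ differs from its unrefined version only on the part of a test function that has height about $r^{D/p'}$. Pieces at separated scales therefore act on disjoint parts of the test function. Their norms combine as a maximum, with an error controlled by Dobronravov's sum $\sum w_j^{p/2}$. This is Proposition 5.

Iterated random discretisation of smooth measures is in the spirit of [Kö, CS]. The sampling argument in §3.2 adapts Maurey's empirical method, as used for the restricted isometry property in [RV, HR].

## 2. Preliminaries

Fix $\alpha\in(0,n)$ and put
$$p=2D/\alpha,\qquad p_0=2D/n,\qquad \beta=(\alpha+n)/2.$$
Thus $2\le p_0<p$ and $\alpha<\beta<n$.

Let $\Omega=[-1,2]^n$. We parametrise a piece of $M$ by $\Gamma:\Omega\to\mathbb R^d$, where $\Gamma(x)$ is $x$, $(x,h(x))$, or $(x,\dots,x^d)$ in the three cases. In case (H), after a rigid motion and a dilation, we may assume that $h$ is smooth near $\Omega$ and that $|\nabla h(x)-\nabla h(y)|\ge c|x-y|$ there.

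Fix a smooth $\varphi\ge0$ on $\mathbb R^n$, supported in the unit ball, with integral $1$. Put $\varphi_r=r^{-n}\varphi(\cdot/r)$. Unless indicated otherwise, constants depend only on $\Gamma,\alpha,\varphi$. A *density* is a nonnegative function in $C_c^\infty((0,1)^n)$. We identify functions with the measures they define.

Write $e(u)=e^{2\pi iu}$. For $g\in L^1(\mathbb R^d)$ and a measure $\omega$ on $\Omega$, set
$$Rg=\hat g\circ\Gamma,\qquad \tilde\omega(\xi)=\int e(-\xi\cdot\Gamma(x))\,d\omega(x).$$
For $\omega\ge0$ define the seminorm $[g]_\omega$ by
$$[g]_\omega^2=\int|Rg|^2d\omega=\iint\tilde\omega(\xi-\xi')\,g(\xi)\overline{g(\xi')}\,d\xi\,d\xi' .$$
Let $A(\omega)$ be the supremum of $[g]_\omega^2$ over $g\in L^1$ with $\|g\|_{p'}\le1$. By duality, $A(\omega)<\infty$ is equivalent to (1) for the image of $\omega$ under $\Gamma$.

### Results used

Besides Hoeffding's inequality, interpolation, and the standard oscillatory integral estimates of [St, Ch. VIII], we use two results.

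The first is the classical restriction estimate
$$\|Rg\|_{L^2(\Omega)}\lesssim\|g\|_{p_0'}.\tag{2}$$
This is Plancherel's theorem in case (F), the Stein–Tomas theorem [St] in case (H), and Drury's theorem [Dr] in case (C). By interpolation with the trivial $L^1$ bound, (2) also holds with $p'$ in place of $p_0'$.

The second is needed only in case (F).

**Bourgain's theorem** ([Bo]; see also [Ta] and [JLOV, §3]). *Let $p>2$. From a set of $N$ points of $\mathbb Z^n$, select each point independently with probability $N^{2/p-1}$. With probability at least $1/2$, the selected set $\mathcal S$ satisfies*
$$\Big\|\sum_{k\in\mathcal S}c_ke(k\cdot\xi)\Big\|_{L^p([0,1]^n)}\le C_p\|c\|_{\ell^2}\quad\text{for all }c.$$

### Splitting by height

For $s>0$ let
$$g^{>s}=g\,\mathbf 1_{\{|g|>s^{D/p'}\}},\qquad g^{\le s}=g-g^{>s}.$$
If $\|g\|_{p'}\le1$, pointwise comparison with $|g|^{p'}$ gives
$$\|g^{>s}\|_1^2\le s^{-\alpha},\qquad \|g^{\le s}\|_{q'}^2\le s^{2D/q-\alpha}\quad(2\le q<p).\tag{3}$$
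For $q=p_0$ the last exponent is $n-\alpha$.

### Oscillatory integrals

Throughout, we write
$$t=t(\xi)=(1+|\xi|)^{1/m}.$$
Stationary phase and van der Corput's lemma give, for some fixed $N_0$,
$$|\tilde u(\xi)|\lesssim\|u\|_{C^{N_0}}\,t^{-n}\qquad\text{for smooth $u$ supported in }\Omega.\tag{4}$$

**Lemma 3.** *For $0<r\le1$ and $a\in[0,1]^n$ let $I_a(\xi)=\int e(-\xi\cdot\Gamma(x))\varphi_r(x-a)\,dx$. Then*
$$|I_a(\xi)|\lesssim(1+rt)^{-n},\qquad\int_{[0,1]^n}|I_a(\xi)|^2da\lesssim(1+rt^2)^{-n}.$$

*Proof.* Since $|I_a|\le1$, we may assume $|\xi|\ge1$. In case (F), $|I_a(\xi)|=|\hat\varphi(r\xi)|$ and both bounds are clear.

In the other cases we find a nonempty set $Z=Z(\xi)$ of $O(1)$ points such that, with $\delta_a=\operatorname{dist}(a,Z)$,
$$|I_a|\lesssim(rt)^{-n}\ \text{ for all }a,\qquad |I_a|\lesssim(rt^2\delta_a)^{-n}\ \text{ if }\delta_a\ge2r.\tag{5}$$
This suffices, because it gives
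$$\int|I_a|^2da\lesssim r^n(rt)^{-2n}+\int_{\mathbb R^n}\min\big(1,(rt^2|z|)^{-2n}\big)dz\lesssim(rt^2)^{-n}.$$
Put $\psi=\xi\cdot\Gamma$.

*Case (H).* Let $Z=\{z\}$, where $z$ minimises $|\nabla\psi|$ on $\Omega$. If $|\xi_d|\le c_1|\xi|$ with $c_1$ small, then $|\nabla\psi|\gtrsim|\xi|$. Integration by parts gives $|I_a|\lesssim(r|\xi|)^{-n}$, which implies (5).

Otherwise, stationary phase for $y\mapsto\psi(a+ry)$ gives $|I_a|\lesssim(r^2|\xi|)^{-n/2}$, which is the first bound. Moreover,
$$2|\nabla\psi(x)|\ge|\nabla\psi(x)-\nabla\psi(z)|\gtrsim|\xi||x-z|.$$
So if $\delta_a\ge2r$, the rescaled phase has gradient $\gtrsim r|\xi|\delta_a$, and its higher derivatives are $O(r^2|\xi|)$. Integrating by parts $n$ times gives the second bound.

*Case (C).* Let $Z$ consist of $0$ and the real parts of the zeros of the polynomial $\psi'$. Factoring $\psi'$ shows that $|\psi'(x)|\gtrsim|\xi|\operatorname{dist}(x,Z)^{d-1}$ on $\Omega$. Also, $\psi'$ has $O(1)$ intervals of monotonicity. By the first-derivative test, the region $\operatorname{dist}(x,Z)\ge\delta$ contributes $O((rt^d\delta^{d-1})^{-1})$ to $I_a$. Its complement contributes $O(\delta/r)$.

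Taking $\delta=1/t$ gives the first bound in (5), which implies the second if $t\delta_a\le1$. If $t\delta_a>1$ and $\delta_a\ge 2r$, take $\delta=\delta_a/2$. The complement then contributes nothing, and the second bound follows. ∎

## 3. One random layer

A *bump* of radius $r$ and centre $a$ is the function $r^\alpha\varphi_r(\cdot-a)$. Its mass is $r^\alpha$. Put $L=\log(1/r)$ and
$$\Psi_r(\xi)=r^\alpha(1+rt)^{-\beta}+r^{\alpha/2}(1+rt^2)^{-\beta/2}.$$

**Proposition 4.** *There are constants $C,A_0$ with the following property. Let $\sigma$ be a density. Let $1/r$ be an integer that is sufficiently large in terms of $\sigma$, and let $0<w\le1$ satisfy $w\|\sigma\|_\infty\le1/L$. Put $\tau=w\,\sigma*\varphi_r$. Then there is a finite sum $\nu$ of bumps of radius $r$, centred in $\operatorname{supp}\sigma$, such that:*

*(i) $\|\nu\|_\infty\le Cr^{\alpha-n}$;*

*(ii) $|\tilde\nu-\tilde\tau|\le C\Psi_r$ on $\mathbb R^d$;*

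*(iii) $[g]_\nu^2\le(1+C/L)[g]_\tau^2+L^7r^\alpha\|g\|_1^2$ for all $g\in L^1(\mathbb R^d)$;*

*(iv) $A(\nu)\le A_0$.*

It is essential that $C$ and $A_0$ do not depend on $\sigma$.

Let $\rho=w\sigma$, and partition $[0,1)^n$ into cubes $Q$ of side $r$. Independently for each $Q$, declare $Q$ occupied with probability
$$r^{-\alpha}\int_Q\rho\le r^{n-\alpha}.$$
In each occupied cube choose one point, with law proportional to $\rho\mathbf 1_Q$. Let $X$ be the set of chosen points, and put
$$\nu=r^\alpha\sum_{a\in X}\varphi_r(\cdot-a).$$
Then $\mathbb E\nu=\tau$ and $\#X\le r^{-n}$. Property (i) holds because each cube contains at most one point.

We show that (ii) and (iii) hold with probability $1-o(1)$ as $r\to0$. In case (F), (iv) holds with probability at least $1/2$. In the other cases it follows from (i)–(iii).

### 3.1. Proof of (ii)

Fix $\xi$. The real part $Y$ of $\tilde\nu(\xi)-\tilde\tau(\xi)$ is a sum of independent centred variables, one for each cube. By Lemma 3 and $\rho\le1/L$, they are bounded by $b$ and have total variance at most $v$, where
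$$b=Cr^\alpha(1+rt)^{-n},\qquad v=CL^{-1}r^\alpha(1+y)^{-n},\qquad y=rt^2.$$
The inequality $e^u\le1+u+u^2e^{|u|}$ gives
$$\mathbb Ee^{\pm\lambda Y}\le\exp(\lambda^2ve^{\lambda b})\qquad(\lambda>0).$$
Put $\ell=\log(t/r)$ and $\lambda=c\ell/\Psi_r(\xi)$, with $c>0$ a small constant. We claim that $\lambda^2ve^{\lambda b}\lesssim\ell$. First note that
$$\lambda^2v\lesssim\ell\cdot(\ell/L)(1+y)^{\beta-n}.$$

* If $y\le r^{-\alpha/(2n)}$, then $\ell\le2L$ and $b/\Psi_r\lesssim r^{\alpha/2}(1+y)^{\beta/2}\lesssim r^{\alpha/4}$. Hence $\lambda b\lesssim1$, and the claim follows.
* If $y>r^{-\alpha/(2n)}$, then $\ell=\frac32L+\frac12\log y\lesssim\log y$. Since $b\lesssim\Psi_r$, a small choice of $c$ gives $e^{\lambda b}\le y^{(n-\beta)/2}$. The claim follows again.

The imaginary part is treated in the same way. Markov's inequality now gives, for every $K>0$,
$$\mathbb P\big(|\tilde\nu(\xi)-\tilde\tau(\xi)|>2K\Psi_r(\xi)\big)\le4(t/r)^{C-cK}.$$

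In each shell $2^i\le t<2^{i+1}$, $i\ge0$, take a net of mesh $(2^{-i}r)^{2n}$ with $(2^i/r)^{O(1)}$ points. For a large constant $K$, the probability of failure at some point of some net is $o(1)$. The function $\tilde\nu-\tilde\tau$ is $O(r^{-n})$-Lipschitz. The function $\Psi_r$ is essentially constant on each shell and satisfies $\Psi_r\gtrsim(r/t)^n$. So the bound extends from the nets to all $\xi$. ∎

### 3.2. Proof of (iii)

Let $S=r^{-3nm}$. Let $\mathcal F$ be the class of functions $G$ supported in $[0,S]^d$ with $\|G\|_1=1$.

**Step 1: entropy.** *For $r^n\le\delta\le1$ there is a family $\mathcal N_\delta$ of continuous functions on $\Omega$, with $\log\#\mathcal N_\delta\lesssim\delta^{-2}L^2$, such that every $RG$ with $G\in\mathcal F$ is uniformly within $\delta$ of a member of $\mathcal N_\delta$.*

To see this, write $RG(x)=\mathbb E\,\zeta e(-\xi\cdot\Gamma(x))$, where $\xi$ has law $|G|$ and $\zeta=G(\xi)/|G(\xi)|$. Take the average of $k=\lceil C\delta^{-2}L\rceil$ independent copies.

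All the functions involved are $O(S)$-Lipschitz. Apply Hoeffding's inequality on a $(c\delta/S)$-net of $\Omega$, which has $r^{-O(1)}$ points. It shows that some realisation of the average is uniformly within $\delta/2$ of $RG$. Now round each pair $(\zeta,\xi)$ to a grid of mesh $c\delta$. There are $r^{-O(k)}$ possible results, as required.

**Step 2: level sets.** For a continuous function $F$ on $\Omega$ and $a\in[0,1)^n$, put
$$u_F(a)=\Big(\int|F(x)|^2\varphi_r(x-a)\,dx\Big)^{1/2}.$$
Then $|u_F-u_{F'}|\le\|F-F'\|_\infty$.

Let $\eta=1/L$. For a Borel set $W$, the count $N_W=\#(X\cap W)$ is a sum of independent Bernoulli variables, and its mean is $r^{-\alpha}\rho(W)$. Since $\mathbb Ee^{\eta N_W}\le\exp(\eta(1+\eta)\mathbb EN_W)$, we have
$$\mathbb P\big(N_W>(1+\eta)r^{-\alpha}\rho(W)+T/\eta\big)\le e^{-T}\qquad(T>0).\tag{6}$$

Let $\lambda$ run over the $O(L^2)$ integer powers of $1+\eta$ in $[r^{n/2}/2,1]$. For each such $\lambda$ and each $F\in\mathcal N_{\eta\lambda}$, apply (6) with
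$$W=\{u_F>(1-\eta)\lambda\},\qquad T=C_1(\eta\lambda)^{-2}L^2 .$$
If $C_1$ is large, Step 1 shows that with probability $1-o(1)$ none of these events occurs. Assume this from now on.

Let $G\in\mathcal F$ and $u=u_{RG}$, so that $u\le1$. If $F\in\mathcal N_{\eta\lambda}$ approximates $RG$, then
$$\{u>\lambda\}\subset W\subset\{u>(1-2\eta)\lambda\}.$$
Rounding an arbitrary $\lambda\in[r^{n/2},1]$ down to a power of $1+\eta$, we obtain
$$r^\alpha\#\{a\in X:u(a)>\lambda\}\le(1+\eta)\,\rho(\{u>(1-3\eta)\lambda\})+Cr^\alpha L^5\lambda^{-2}.$$
Multiply by $2\lambda$ and integrate. The omitted range $\lambda<r^{n/2}$ contributes at most $r^\alpha r^n\#X\le r^\alpha$ to the left side. Since $r^\alpha\sum_{a\in X}u(a)^2=[G]_\nu^2$ and $\int u^2\rho=[G]_\tau^2$, this gives
$$[G]_\nu^2\le(1+C/L)[G]_\tau^2+CL^6r^\alpha\|G\|_1^2.\tag{7}$$
This inequality is homogeneous, and translating $G$ does not change $|RG|$. Hence (7) holds for every integrable $G$ supported in a translate of $[0,S]^d$.

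**Step 3: removing the support condition.** For $g\in L^1$ put $g_z=g\mathbf 1_{z+[0,S]^d}$. Let $\Delta(\xi)=\prod_i(1-|\xi_i|/S)_+$. For $\omega\in\{\nu,\tau\}$,
$$S^{-d}\int[g_z]_\omega^2\,dz=\iint(\tilde\omega\Delta)(\xi-\xi')\,g(\xi)\overline{g(\xi')}\,d\xi\,d\xi'.$$
By Lemma 3, $|\tilde\omega|\lesssim r^{-2n}t^{-1}$. Therefore
$$|\tilde\omega|(1-\Delta)\lesssim r^{-2n}t^{-1}\min(1,|\xi|/S)\le r^{-2n}S^{-1/m}\le r^\alpha.$$
So the average above differs from $[g]_\omega^2$ by $O(r^\alpha\|g\|_1^2)$. Also $S^{-d}\int\|g_z\|_1^2dz\le\|g\|_1^2$. Applying (7) to each $g_z$ and integrating in $z$ proves (iii) for small $r$. ∎

### 3.3. Proof of (iv) in case (F)

Let $\mathcal S\subset\mathbb Z^n$ be the set of $k$ for which the cube $r(k+[0,1)^n)$ is occupied. There are $N=r^{-n}$ cubes, each occupied with probability at most $r^{n-\alpha}=N^{2/p-1}$. So $\mathcal S$ can be coupled to be a subset of the random set in Bourgain's theorem. By duality, with probability at least $1/2$,
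$$\sum_{k\in\mathcal S}|\hat F(k)|^2\lesssim\|F\|^2_{L^{p'}([0,1]^n)}\quad\text{for all }F.$$

Given $g\in L^1\cap L^{p'}$, put
$$G(\xi)=r^{-n}g(\xi/r),\qquad F_y(\xi)=\sum_{l\in\mathbb Z^n}G(\xi+l)\,e(-y\cdot(\xi+l)).$$
The Fourier coefficients of $F_y$ are $\hat F_y(k)=\hat g(r(k+y))$. Since $\nu\lesssim r^{\alpha-n}\sum_{k\in\mathcal S}\mathbf 1_{r(k+\Omega)}$,
$$[g]_\nu^2\lesssim r^\alpha\int_\Omega\sum_{k\in\mathcal S}|\hat F_y(k)|^2dy\lesssim r^\alpha\int_\Omega\|F_y\|_{L^{p'}([0,1]^n)}^2dy .$$
Now use Minkowski's inequality (as $p'<2$), Parseval's identity in $y$, and $\ell^{p'}\subset\ell^2$:
$$[g]_\nu^2\lesssim r^\alpha\Big\|\Big(\sum_l|G(\cdot+l)|^2\Big)^{1/2}\Big\|_{L^{p'}([0,1]^n)}^2\le r^\alpha\|G\|_{p'}^2=\|g\|_{p'}^2 .$$
The last equality uses $\alpha=2n/p$. ∎

### 3.4. Proof of (iv) in cases (H) and (C)

Let $\theta=\frac12(1+\alpha/\beta)$. Then $\theta<1$, $(2\theta-1)\beta=\alpha$, and $\theta n>\alpha$. Put $T=r^{-\theta m}$.

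**A local estimate.** Let $G$ be supported in an axis-parallel cube of side $T$. We claim that
$$[G]_\nu\lesssim\|G\|_{p'}.\tag{8}$$

The first $d-1$ components of $\Gamma$ form the identity map in case (H), and the moment curve of $\mathbb R^{d-1}$ in case (C). They satisfy (2) with the exponent $p_1=2(D-m)/n$, which equals $2$ and $d(d-1)$ respectively. By Minkowski's and Hölder's inequalities in the last variable,
$$\|RG\|_{L^2(\Omega)}\lesssim\int\|G(\cdot,\xi_d)\|_{p_1'}\,d\xi_d\le T^{1/p_1}\|G\|_{p_1'}.\tag{9}$$

Normalise $\|G\|_{p'}=1$ and split $G$ at $s=rL^{7/\alpha}$. By (iii), (2), (3) and $\tau\le1$, we have $[G^{>s}]_\nu^2\lesssim1$. By (i), (9) applied to $G^{\le s}$, and (3),
$$[G^{\le s}]_\nu^2\lesssim r^{\alpha-n}\,T^{2/p_1}s^{2D/p_1-\alpha}=L^{O(1)}(r^mT)^{2/p_1}\lesssim1,$$
because $\theta<1$. This proves (8).

**Splitting the kernel.** Fix $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the unit ball. Write $\tilde\nu=k_0+k_1$, where $k_0=\chi(\cdot/T)\tilde\nu$. For a bounded kernel $k$ put
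$$B_k(g,f)=\iint k(\xi-\xi')\,g(\xi)\overline{f(\xi')}\,d\xi\,d\xi'.$$
Fourier inversion for $\chi$ and the Cauchy–Schwarz inequality give
$$|B_{k_0}(g,f)|\le\int|\hat\chi(y)|\,[e_yg]_\nu\,[e_yf]_\nu\,dy,\qquad e_y(\xi)=e(y\cdot\xi/T).\tag{10}$$

Split $g=\sum g_Q$ along a grid of cubes of side $T$. Each cube interacts through $k_0$ with $O(1)$ cubes. So (8), (10) and $p'<2$ give
$$|B_{k_0}(g,g)|\lesssim\sum_Q\|g_Q\|_{p'}^2\le\|g\|_{p'}^2.$$

On the support of $k_1$ we have $t\ge r^{-\theta}$, and hence $\Psi_r\le2r^\alpha$. There, (4) also gives $|\tilde\tau|\le C_\sigma r^{\theta n}\le r^\alpha$ once $r$ is small in terms of $\sigma$. By (ii),
$$|B_{k_1}(g,f)|\lesssim r^\alpha\|g\|_1\|f\|_1.$$
On the other hand, (i), (2) and (10), applied to $k_1=\tilde\nu-k_0$, give
$$|B_{k_1}(g,f)|\lesssim r^{\alpha-n}\|g\|_{p_0'}\|f\|_{p_0'}.$$
By the Riesz–Thorin theorem,
$$|B_{k_1}(g,g)|\lesssim r^{\alpha-np_0/p}\|g\|_{p'}^2=\|g\|_{p'}^2.$$
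Since $[g]_\nu^2=B_{k_0}(g,g)+B_{k_1}(g,g)$, this proves (iv) and completes the proof of Proposition 4. ∎

## 4. Adding layers at separated scales

Fix an integer $\kappa\ge32/\min(\alpha,n-\alpha)$ and put
$$r_j=(j!)^{-\kappa},\qquad L_j=\log(1/r_j)\qquad(j\ge2).$$
These scales meet two competing requirements. The ratio $r_{j-1}/r_j=j^\kappa$ is large enough to absorb the logarithms in Proposition 4(iii). On the other hand, $L_j\le\kappa j\log j$, so
$$\sum_j1/L_j=\infty.\tag{11}$$
We need (11) because layer $j$ may carry a weight of only $O(1/L_j)$.

**Proposition 5.** *Let $\sigma$ be a density and let $\varepsilon>0$. For every sufficiently large $J$ there are $J'\ge J$ and a finite sum $\nu$ of bumps, centred in $\operatorname{supp}\sigma$ and with radii in $\{r_J,\dots,r_{J'}\}$, such that*
$$A(\nu)\le\max(A(\sigma),A_0)+\varepsilon,\tag{12}$$
$$|\tilde\nu-\tilde\sigma|\le\varepsilon t^{-\alpha}+C\sum_{j=J}^{J'}\Psi_{r_j},\qquad\|\tilde\nu-\tilde\sigma\|_\infty\le\varepsilon.\tag{13}$$
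*The constant $C$ does not depend on $\sigma$ or $\varepsilon$.*

*Proof.* Note that $A(\sigma)<\infty$ by (2). Below, $o(1)$ denotes a quantity that tends to $0$ as $J\to\infty$ with $\sigma$ fixed, uniformly in $j\ge J$ and in the test function.

Let $H=\max(1,\|\sigma\|_\infty)$. By (11) we can choose $J'$ and weights $w_j$ with
$$0<w_j\le\frac1{HL_j},\qquad\sum_{j=J}^{J'}w_j=1 .$$
Let $\nu_j$ be given by Proposition 4 for $\sigma$, $r_j$ and $w_j$. Put $\nu=\sum_j\nu_j$ and $\sigma_j=\sigma*\varphi_{r_j}$. Then
$$\nu-\sigma=\sum_j(\nu_j-w_j\sigma_j)+\sum_jw_j(\sigma_j-\sigma).$$
We have $\|\sigma_j-\sigma\|_{C^{N_0}}=o(1)$ and $\Psi_r\le2r^{\alpha/2}$. So (13) follows from Proposition 4(ii) and (4).

To prove (12), let $A=\max(A(\sigma),A_0)$, and take $g\in L^1$ with $\|g\|_{p'}\le1$. Put $s_j=\sqrt{r_{j-1}r_j}$ and
$$g_*=g^{>s_J},\qquad g_j=g^{>s_{j+1}}-g^{>s_j},\qquad x_*=\|g_*\|_{p'},\qquad x_j=\|g_j\|_{p'}.$$
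These functions are restrictions of $g$ to disjoint sets. Since $p'<2$,
$$x_*^2+\sum_jx_j^2\le x_*^{p'}+\sum_jx_j^{p'}\le1.\tag{14}$$
On layer $j$ we use the decomposition $g=g^{\le s_{j+1}}+g_j+g^{>s_j}$.

*The low part.* By Proposition 4(i), (2) and (3),
$$[g^{\le s_{j+1}}]_{\nu_j}^2\lesssim(s_{j+1}/r_j)^{n-\alpha}=(j+1)^{-\kappa(n-\alpha)/2}\le j^{-2}.$$

*The middle part.* By Proposition 4(iv), $[g_j]_{\nu_j}\le\sqrt A\,x_j$.

*The high part.* For large $j$ we have $L_j\le j^2$. So (3) gives
$$L_j^7\,r_j^\alpha\,\|g^{>s_j}\|_1^2\le j^{14}(r_j/s_j)^\alpha=j^{14-\kappa\alpha/2}\le j^{-2}.$$
Proposition 4(iii) therefore yields
$$[g^{>s_j}]_{\nu_j}\le(1+o(1))\sqrt{w_j}\,[g^{>s_j}]_{\sigma_j}+1/j .$$
By (2) and $\|\sigma_j-\sigma\|_\infty=o(1)$, we have $[g^{>s_j}]_{\sigma_j}\le[g^{>s_j}]_\sigma+o(1)$. Moreover $|g^{>s_j}-g_*|\le|g^{\le s_J}|$, so (2) and (3) give
$$[g^{>s_j}-g_*]_\sigma^2\lesssim Hs_J^{n-\alpha}=o(1).$$
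Since $[g_*]_\sigma\le\sqrt A\,x_*$, we conclude that
$$[g^{>s_j}]_{\nu_j}\le\sqrt{w_j}\,\big(\sqrt A\,x_*+o(1)\big)+1/j.$$

*Summation.* Adding the three parts gives
$$[g]_{\nu_j}\le\sqrt A\,\big(\sqrt{w_j}\,x_*+x_j\big)+o(1)\sqrt{w_j}+C/j.$$
The last two terms have norm $o(1)$ in $\ell^2(\{J,\dots,J'\})$. For the main term, (14) and Hölder's inequality give
$$\sum_j\big(\sqrt{w_j}\,x_*+x_j\big)^2=x_*^2+\sum_jx_j^2+2x_*\sum_j\sqrt{w_j}\,x_j\le1+2\Big(\sum_jw_j^{p/2}\Big)^{1/p}.$$
Finally, $\sum_jw_j^{p/2}\le L_J^{1-p/2}=o(1)$, because $p>2$. Hence
$$[g]_\nu=\Big(\sum_j[g]_{\nu_j}^2\Big)^{1/2}\le\sqrt A+o(1),$$
which proves (12). ∎

## 5. Proof of Theorem 1 and Corollary 2

**Construction.** Let $\mu_0$ be a density of mass $1$. For $k\ge1$, obtain $\mu_k$ from $\sigma=\mu_{k-1}$ by Proposition 5 with $\varepsilon=2^{-k-1}$. Use index ranges $[J_k,J_k']$ with $J_{k+1}>J_k'$.

Since $r_{j+1}\le r_j/2$, all the supports lie within distance $2r_{J_1}$ of $\operatorname{supp}\mu_0$. If $J_1$ is large, they lie in a fixed compact subset of $(0,1)^n$. So each $\mu_k$ is a density and the induction continues.

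By (13), the functions $\tilde\mu_k$ converge uniformly. Their restrictions to $\mathbb R^n\times\{0\}$ are the ordinary Fourier transforms of the $\mu_k$. Hence $\mu_k$ converges weakly to a measure $\mu_\infty$, whose mass lies in $[1/2,3/2]$.

Let $F=\operatorname{supp}\mu_\infty$ and $E=\Gamma(F)$. Let $\mu$ be the image of $\mu_\infty$ under $\Gamma$, normalised to have mass $1$.

**Proof of (a).** By (12), $A(\mu_k)\le\max(A(\mu_0),A_0)+1$ for all $k$. For $g\in L^1$ the function $|Rg|^2$ is continuous, so the same bound holds for $A(\mu_\infty)$. Duality gives (a).

**Proof of (b).** The index ranges are disjoint, so (4) and (13) give
$$|\tilde\mu_\infty|\lesssim t^{-\alpha}+\sum_j\Psi_{r_j}.$$
Put $\Theta(u)=u^\alpha(1+u)^{-\beta}$. Then
$$t^\alpha\Psi_r=\Theta(rt)+\Theta(rt^2)^{1/2},\qquad\Theta(u)\le\min(u^\alpha,u^{\alpha-\beta}).$$
Since $r_{j+1}\le r_j/2$, the sum $\sum_jt^\alpha\Psi_{r_j}$ is bounded uniformly in $t$. This proves (b).

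**Proof of (c).** As $\Gamma$ is bi-Lipschitz, it suffices to treat $\mu_\infty$ and $F$.

Let $B=B(x_0,r)$ with $x_0\in F$ and $r\le1$. By Taylor's formula, the set
$$\{\xi:\ |\xi\cdot(\Gamma(x)-\Gamma(x_0))|\le1/10\ \text{ for all }x\in B\}$$
contains a parallelepiped of volume $\gtrsim r^{-D}$. Its side lengths are comparable to $r^{-1},\dots,r^{-1}$ in case (F), to $r^{-1},\dots,r^{-1},r^{-2}$ in case (H), and to $r^{-1},r^{-2},\dots,r^{-d}$ in case (C). Testing an $L^q\to L^P$ extension estimate on $\mathbf 1_B$ therefore gives Knapp's condition
$$\mu_\infty(B)\,r^{-D/P}\lesssim\mu_\infty(B)^{1/q}.\tag{15}$$
With $q=2$ and $P=p$, this reads $\mu_\infty(B)\lesssim r^\alpha$. The same bound follows for all balls, and consequently $\mu_\infty\lesssim\mathcal H^\alpha|_F$.

For the reverse inequality, note that $F$ lies within distance $\sum_{j>J_k'}r_j\le r_{J_k'}$ of $\operatorname{supp}\mu_k$. So $F$ is covered by the closed balls $\bar B(a,2r)$, where $(a,r)$ runs over the centres and radii of the bumps of $\mu_k$.

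Let $K\subset F$ be compact, and let $K_\delta$ be its closed $\delta$-neighbourhood. For large $k$, every bump whose doubled ball meets $K$ is supported in $K_\delta$. A bump of radius $r$ has mass $r^\alpha$, so these bumps satisfy
$$\sum(4r)^\alpha\le4^\alpha\mu_k(K_\delta).$$
Letting $k\to\infty$ gives $\mathcal H^\alpha(K)\lesssim\mu_\infty(K_\delta)$. Letting $\delta\to0$ gives $\mathcal H^\alpha(K)\lesssim\mu_\infty(K)$. In particular $\mathcal H^\alpha(F)<\infty$, and inner regularity extends the inequality to all Borel subsets of $F$. This proves (c).

**Sharpness.** Consider any probability measure on a compact $\alpha$-dimensional subset of $M$. If it satisfies an $L^q\to L^P$ extension estimate, then (15) holds in local coordinates. The mass distribution principle then forces
$$P\ge q'D/\alpha.\tag{16}$$
So the exponent in (a) is optimal.

In cases (F) and (H), the exponent in (b) is optimal because Fourier dimension is at most Hausdorff dimension. In case (C), decay of order $|\xi|^{-\gamma}$ with $\gamma<1$ implies that every slab of thickness $\delta$ has measure $O(\delta^\gamma)$. An arc of length $r$ lies in a slab of thickness $O(r^d)$, so $d\gamma\le\alpha$. This completes the proof of Theorem 1. ∎

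**Proof of Corollary 2.** For sufficiency, interpolate (a) with the trivial bounds $L^q(\mu)\to L^\infty$, and use Hölder's inequality when $q>2$.

For necessity, (16) gives $P\ge q'd/\alpha$. Taking $f=1$ gives $\hat\mu\in L^P\cap L^\infty$. By Hölder's inequality, $\int|\hat\mu(\xi)|^2|\xi|^{s-d}d\xi<\infty$ for all $0<s<\min(d,2d/P)$. Finite $s$-energy implies $s\le\dim_HE=\alpha$. Since $\alpha<d$, it follows that $P\ge2d/\alpha$. ∎
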